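\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}
{\Large\bf On exact rotating localized solutions with a nontrivial structure
for Lorentz-invariant equations with a fractional nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

We study the Lorentz-invariant system of two scalar fields for which Salimov,
Salimov and Ekomasov computed oval solutions living for $t\sim1000$. We prove
that it has exact structured solutions that live forever and vanish
identically outside a bounded region. In 2D there are rotating ovals, which
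obey Rayleigh's law for a liquid drop and are stable under symmetric
perturbations in a disc. In 2D and 3D, for every $m\ge2$ and every charge,
there are rotating bound states of $m$ maxima joined by thin necks.

\heading{Introduction}

A soliton can serve as a model of a composite particle only if it keeps both
its energy and its internal structure. Salimov, Salimov and Ekomasov
\cite{SSE} proposed 2D equations with a fractional-power nonlinearity for this
purpose. For two fields their simulations show an oval that changes its
orientation up to $t\sim1000$. For three fields they show two maxima, compared
with quarks joined by a flux tube, up to $t\sim400$. A numerical study in 3D
followed \cite{SS}.

Two fields with an internal rotation symmetry support Q-balls \cite{Col}. For a
V-shaped potential these have compact support, with or without spin
\cite{AL,AKS}. The spinning Q-balls of \cite{AKS,VW,DVV}, however, have an
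axially symmetric amplitude. The non-axisymmetric states known to us in flat
space are either numerical, like charge-swapping Q-balls \cite{CSZ}, or
perturbative, like the slowly rotating Q-balls of \cite{AHRV}. The latter are
expected to radiate through their high angular harmonics.

Here we prove that the two-field equations of \cite{SSE}, including the
parameter values used there, have non-axisymmetric solutions that do not radiate
at all. Both the oval and the state with several maxima occur, and the second
needs no third field. We know of no earlier existence proof for either. The
rotating ansatz and its variational meaning appear in \cite{AHRV}. Our tools are
the local energy method \cite{BD}, concentration-compactness \cite{Lions,CL} and
a localized mountain-pass argument in the style of \cite{BJ}.

\heading{Results}

With $\phi=u+iv$, equations (3-4) of \cite{SSE} become
\begin{equation}\label{eq}
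\phi_{tt}-\Delta\phi+f(\phi)=0,\qquad
f(\phi)=\alpha|\phi|^{p-1}\phi+\beta\phi+\gamma|\phi|^2\phi ,
\end{equation}
where $p=1/(2n+1)$. The values in \cite{SSE} are $p=1/17$, $\alpha=1$,
$\beta=\gamma=12$. We allow any $0<p<1$, $\alpha>0$, $\beta,\gamma\ge0$, and
$x\in\R^d$ with $d=2,3$. The function $f$ is the gradient of
\[
W(\phi)=\tfrac{\alpha}{1+p}|\phi|^{1+p}+\tfrac\beta2|\phi|^2+\tfrac\gamma4|\phi|^4 .
\]
Let $\theta$ be the polar angle in the $(x_1,x_2)$ plane, $B_R$ the open ball of
radius $R$ about $0$, and $\langle a,b\rangle=\operatorname{Re}a\bar b$. A state
$(U,Y)=(\phi,\phi_t)$ has energy, charge and angular momentum
\[
E=\int\tfrac12|Y|^2+\tfrac12|\nabla U|^2+W(U),\quad
Q=\int\langle Y,iU\rangle,\quad J=-\int\langle Y,\partial_\theta U\rangle .
\]
It is \emph{$m$-fold symmetric} if it is invariant under
$\theta\mapsto\theta+2\pi/m$.

A \emph{rotating solution} has the form
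$\phi=e^{i\omega t}U(\mathcal R_{-\Omega t}x)$, where $\mathcal R_s$ shifts
$\theta$ by $s$. Its amplitude $(u^2+v^2)^{1/2}$ turns rigidly with angular
velocity $\Omega$, and its profile satisfies
\begin{equation}\label{rot}
-\Delta U+(i\omega-\Omega\partial_\theta)^2U+f(U)=0 .
\end{equation}
Put $\ell(U)=\int\langle\partial_\theta U,iU\rangle$. Completing the square shows
that the minimum of $E-\Omega J$ over $Y$ with $Q=q$ is
\[
F_{q,\Omega}(U)=\int\Big(\tfrac12|\nabla U|^2-\tfrac{\Omega^2}2|\partial_\theta U|^2+W(U)\Big)
+\frac{(q+\Omega\ell(U))^2}{2\|U\|_2^2}.
\]
It is attained at $Y=i\omega U-\Omega\partial_\theta U$ with
$\omega=(q+\Omega\ell(U))/\|U\|_2^2$. The Euler--Lagrange equation of
$F_{q,\Omega}$ is \eqref{rot} with this $\omega$. We write $I_q=F_{q,0}$.

Equation \eqref{rot} is elliptic only inside the light cylinder
$\Omega^2(x_1^2+x_2^2)<1$. We therefore solve it in a ball inside that cylinder
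and show that the solution vanishes near the boundary of the ball.

\paragraph{Localization and ground states.}

\begin{lemma}\label{loc}
For $\Lambda,h>0$ there is $\eta>0$ with the following property. Let
$K\subset\R^d$ be closed and nonempty, and let $U\in H^1\cap L^{1+p}$ satisfy
\begin{equation}\label{cac}
\int\zeta^2\big(|\nabla U|^2+|U|^{1+p}\big)\le
\Lambda\int(\zeta^2+|\nabla\zeta|^2)|U|^2
\end{equation}
for every Lipschitz function $0\le\zeta\le1$ of $\dist(x,K)$. If
$\|U\|_{L^2(\R^d\setminus K)}\le\eta$, then $U=0$ wherever $\dist(x,K)>h$.
\end{lemma}

\begin{proof}
Since $1+p<2$, the Gagliardo--Nirenberg inequality gives
$\|w\|_2^2\le C(\|\nabla w\|_2^2+\|w\|_{1+p}^{1+p})^{1+\kappa}$ with some
$\kappa>0$. Let $h_k=h(1-2^{-k})$, and let $y_k$ be the integral of $|U|^2$ over
$\{\dist(x,K)>h_k\}$. Let $\zeta$ rise linearly from $0$ to $1$ on the first half
of $[h_k,h_{k+1}]$, and let $\xi$ do so on the second half. By \eqref{cac},
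$\|\nabla(\xi U)\|_2^2+\|\xi U\|_{1+p}^{1+p}\le C4^ky_k$. Hence
$y_{k+1}\le C(4^ky_k)^{1+\kappa}$, and $y_k\to0$ if $y_0$ is small.
\end{proof}

Suppose that $U\in H_0^1(B_R)$ solves \eqref{rot} in $B_R$ and $|\Omega|R\le1/2$.
Testing with $\zeta^2U$ gives \eqref{cac}, where $\Lambda$ depends only on
$\alpha$ and a bound for $|\omega|$. Lemma~\ref{loc} and interior $W^{2,s}$ and
Schauder estimates ($f$ is locally H\"older) then give the following principle.

\begin{quote}
(L) Let such solutions $U_n$, with bounded $\omega_n$, converge in $H^1$ to a
function $U$ with $\supp U\subset B_R$. Then any neighbourhood of $\supp U$
contains $\supp U_n$ for large $n$. Extended by zero, these $U_n$ are $C^2$
solutions on all of $\R^d$, and $U_n\to U$ in $C^2$.
\end{quote}

\noindent The same holds if a term $-VU$, with a fixed locally Lipschitz
function $V$, is added to \eqref{rot}.

Let $e(q)$ be the infimum of $I_q$ on $H^1\cap L^{1+p}$. Thus $E\ge e(q)$ for all
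states of charge $q$. The next lemma is of a standard type.

\begin{lemma}\label{gs}
For $q>0$, every minimizing sequence for $I_q$ has a subsequence that converges
in $H^1\cap L^{1+p}$ after translations. Every minimizer is $e^{is}g(|x-y|)$,
where $g\in C^2$ vanishes for $r\ge r_g$, $g'<0$ on $(0,r_g)$, and $g''(0)<0$.
The set $\mathcal G_q$ of these profiles is compact in $H^1$, and
$\sup r_g<\infty$.
\end{lemma}

\begin{proof}
A minimizing sequence $U_n$ is bounded, and we may assume
$\|U_n\|_2^2\to N>0$. If $\sup_y\|U_n\|_{L^2(y+B_1)}\to0$, then $U_n\to0$ in
$L^4$ by Lions' lemma \cite{Lions}. Interpolation with $L^{1+p}$ then gives
$N=0$, which is false. So after translations $U_n\rightharpoonup U\ne0$.

Suppose $t=\|U\|_2^2/N<1$. Splitting each power by the Brezis--Lieb lemma
\cite{BL} gives $e(q)=I_{tq}(U)+I_{(1-t)q}(U_n-U)+o(1)$. For $w\neq0$ and
$0<t<1$, dilation gives
\[
e(q)\le I_q\big(w(t^{1/d}\cdot)\big)<t^{-1}I_{tq}(w).
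\]
Applying this to both terms gives a contradiction. Hence $t=1$, $U$ is a
minimizer, and the convergence is strong.

A minimizer solves \eqref{rot} with $\Omega=0$ and
$\omega=q/\|U\|_2^2\le2e(q)/q$. It is therefore $C^2$, and it has compact
support by Lemma~\ref{loc}. The function $|U|$ and its symmetric decreasing
rearrangement $g$ are minimizers too. If $g'=g''=0$ at a point where $g>0$, then
ODE uniqueness makes $g$ constant. With monotonicity, this gives $g'<0$ on
$(0,r_g)$ and $g''(0)<0$. Equality in the P\'olya--Szeg\H o inequality, when
$g'\ne0$ a.e.\ on $\{0<g<\max g\}$, forces $|U|$ to be a translate of $g$
\cite{BZ}. The phase is constant because $\|\nabla|U|\|_2=\|\nabla U\|_2$. The
last assertions follow from the first one and Lemma~\ref{loc}.
\end{proof}

\paragraph{Rotating ovals.}
Let $d=2$ and $\gamma>0$. The strictly convex function $2W(s)/s^2$, $s>0$, has
its minimum $\omega_*^2$ at a point $s_*$. Then
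$P(s)=W(s)-\frac12\omega_*^2s^2\ge0$ vanishes only at $0$ and $s_*$, and
$P''(s_*)>0$. Define a radius $\rho$, a surface tension $\sigma$ and angular
velocities $\nu_k$ by
\begin{equation}\label{ray}
q=\pi\omega_*s_*^2\rho^2,\qquad \sigma=\int_0^{s_*}\sqrt{2P(s)}\,ds,\qquad
\nu_k^2=\frac{(k^2-1)\,\sigma}{k\,\omega_*^2s_*^2\rho^3}.
\end{equation}

\begin{theorem}\label{oval}
Let $d=2$, $\gamma>0$, $m\ge2$ and $0<\ve\le1/6$, and let $q$ be sufficiently
large. For all small $j>0$ there is a nonempty set $\mathcal O_j$ of $m$-fold
symmetric $C^2$ rotating solutions of \eqref{eq} on $\R^2$, of charge $q$, with
these properties.
\begin{enumerate}
\item[(a)] Each has compact support in $B_{2\rho}$, $J>0$, and
$(1-\ve)\nu_m<\Omega\le(1+\ve)\nu_m$.
\item[(b)] The level set $|U|=s_*/2$ is a convex curve
$r=r_0+\tau\big(\cos m(\theta-\theta_0)+o(1)\big)$, where $\tau>0$, and
$\tau\to0$ as $j\to0$. For $m=2$ it is an oval.
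\item[(c)] $\mathcal O_j$ is stable for all time in the disc $B_{2\rho}$ with
zero boundary values. That is, every $m$-fold symmetric finite-energy solution
that starts sufficiently near $\mathcal O_j$ in $H^1\times L^2$ stays as near as
prescribed. On $\R^2$ this holds as long as the support stays in the disc.
\end{enumerate}
\end{theorem}

We first study the surface modes of $g\in\mathcal G_q$. Here
$\omega=q/\|g\|_2^2$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to
$L^2((0,r_g),r\,dr)$. Let $\mathcal D$ consist of the real functions $A$ with
$A(r_g)=0$ and $\|A'\|+\|A/r\|+\|g^{(p-1)/2}A\|<\infty$. Cutting off at both
ends, with Hardy's inequality at $r_g$, shows that $C_c^\infty(0,r_g)$ is dense in
$\mathcal D$. Also $g'\in\mathcal D$, because $\int g^{p-1}|g'|\,dr<\infty$.

The second variation of $F_{q,\Omega}$ at $g$ in the direction
$A\cos k\theta+iB\sin k\theta$ is $\pi\mathcal B_k(A,B)$, where
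\begin{align*}
\mathcal B_k&=H[A]+(k^2-1)\|A/r\|^2+T_k[B]
 -k^2\Omega^2(\|A\|^2+\|B\|^2)+4k\omega\Omega(A,B),\\
H[A]&=\|A'\|^2+\|A/r\|^2+\big((W''(g)-\omega^2)A,A\big),\\
T_k[B]&=\|B'\|^2+k^2\|B/r\|^2+\big((W'(g)/g-\omega^2)B,B\big).
\end{align*}
Write $A=|g'|a$ and $B=gb$. Integration by parts, using the equations for $g'$
and $g$, gives
\begin{equation}\label{rep}
H[A]=\|g'a'\|^2,\qquad
T_k[B]=\|gb'\|^2+k^2\|gb/r\|^2\ge2k\int|gg'|\,b^2\,dr .
\end{equation}
These hold for compactly supported $A,B$, and by density on $\mathcal D$. The
inequality is $\|gb'\|^2+k^2\|gb/r\|^2\ge 2k\int g^2bb'\,dr$, integrated by parts.

\begin{lemma}\label{modes}
Let $\Omega_0=(1+\ve)\nu_m$. For large $q$, all $g\in\mathcal G_q$ and all
$0\le\Omega\le\Omega_0$, we have $r_g<2\rho$ and:
\begin{enumerate}
\item[(i)] $\mathcal B_k$ is positive definite if $k\ge2$ and
$\Omega\le(1-\ve)\nu_k$;
\item[(ii)] $\mathcal B_m$ is positive definite on the pairs with $A(r_1)=0$,
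where $g(r_1)=s_*/2$;
\item[(iii)] $\mathcal B_m$ takes a negative value if $\Omega=\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All limits are taken as $q\to\infty$, uniformly in $g$ and $k$.

\emph{The thin wall.} With $N=\|U\|_2^2$,
\[
I_q(U)=\omega_*q+\int\Big(\tfrac12|\nabla U|^2+P(|U|)\Big)+\tfrac N2(q/N-\omega_*)^2 .
\]
The function equal to $s_*$ on $B_\rho$ and decreasing linearly to $0$ on
$\partial B_{\rho+1}$ gives $e(q)\le\omega_*q+C\rho$. Hence $\omega\to\omega_*$
and $\int(|\nabla g|^2+P(g))\le C\rho$. At the maximum of $g$ we have
$W'(g)/g\le\omega^2$. The function $W'(s)/s$ is convex and crosses $\omega_*^2$
upward at $s_*$, so $g\le s_*+o(1)$.

These bounds and $\|g\|_2^2=q/\omega$ give $g(\rho\,\cdot)\to s_*1_{B_1}$ in
$L^2$. By monotonicity the convergence is uniform away from the unit circle.
Lemma~\ref{loc}, with $K$ the complement of a unit disc, gives $r_g/\rho\to1$.
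The radial equation has the integrated form
\[
\tfrac12g'^2=W(g)-\tfrac12\omega^2g^2+\int_r^{r_g}g'^2\,\frac{dr}r .
\]
Thus $|g'|=\sqrt{2P(g)}+o(1)$ for $r\ge\rho/2$. Taking $g$ as the integration
variable, we get for every continuous $\varphi$
\begin{equation}\label{conc}
\int_{\rho/2}^{r_g}\varphi(r/\rho)\,g'^2dr\to\sigma\varphi(1),\qquad
\int_0^{r_g}\varphi(r/\rho)\,|gg'|\,dr\to\tfrac12s_*^2\varphi(1).
\end{equation}

\emph{A spectral gap.} Choose $0<s_1<s_*/2<s_2<s_*$ so that
$W''(g)-\omega^2\ge c>0$ outside the interval $\mathcal W=\{s_1\le g\le s_2\}$.
On $\mathcal W$, both $|g'|$ and $r/\rho$ lie between positive constants. In
particular $\mathcal W$ has bounded length.

Put $a_1=a(r_1)$ and $A_1=A-a_1|g'|$. By \eqref{rep}, $H[A_1]=H[A]$ and
$\int_{\mathcal W}A_1^2r\,dr\le CH[A]$. By the definition of $H$,
$H[A_1]\ge c\|A_1\|^2-C\int_{\mathcal W}A_1^2r\,dr$. Therefore
$\|A_1\|^2\le CH[A]$.

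\emph{Proof of (i) and (ii).} Put $x^2=H[A]$, $y=\|A/r\|$ and $z^2=T_k[B]$. Then
$\|B/r\|\le z/k$. Since $\Omega r_g=O(\rho^{-1/2})$,
\[
\mathcal B_k\ge x^2+(1-o(1))\big((k^2-1)y^2+z^2\big)-4k\omega\Omega|(A,B)| .
\]
If $k\ge\rho$, the last term is at most $4\omega\Omega r_g^2yz=o(k)\,yz$, and (i)
follows.

Let $k<\rho$. We have $4k\omega\Omega|(A_1,B)|\le C\Omega\rho\,xz=o(1)xz$. This
already proves (ii), where $a_1=0$. Next, \eqref{rep} and the Cauchy--Schwarz
inequality give
\[
|(g',B)|\le\frac z{\sqrt{2k}}\Big(\int|gg'|r^2dr\Big)^{1/2}
=(1+o(1))\frac{s_*\rho z}{2\sqrt k}.
\]
The triangle inequality on $r>\rho/2$ and \eqref{conc} give
$|a_1|\le(1+o(1))\sqrt{\rho/\sigma}\,(y+Cx/\rho)$. Altogether,
\[
4k\omega\Omega|(A,B)|\le(2+o(1))\frac{\Omega}{\nu_k}\sqrt{k^2-1}\;yz+o(1)\,xz ,
\]
which proves (i).

\emph{Proof of (iii).} Take $a=\chi(r/\rho)$, where $\chi$ is smooth, $\chi=0$
below $1/2$ and $\chi=1$ above $3/4$. Take $b=-\omega\Omega\rho\,(r/\rho)^m$, for
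which the inequality in \eqref{rep} is an equality. By \eqref{conc},
$H[A]=o(1/\rho)$ and
\begin{align*}
\mathcal B_m&\le\frac{(m^2-1)\sigma}{\rho}+(m-2m)\,s_*^2\omega_*^2\Omega^2\rho^2+o(1/\rho)\\
&=\frac{(m^2-1)\sigma}{\rho}\Big(1-\frac{\Omega^2}{\nu_m^2}+o(1)\Big)<0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{oval}]
\emph{Step 1: minimization.} Let $R=2\rho$, so that $\Omega_0R\le1/2$ for large
$q$. Define
\[
\Gamma(J)=\Omega_0J\quad(J\le0),\qquad
\Gamma(J)=\Omega_0j(1-e^{-J/j})\quad(J\ge0).
\]
This function is concave and $C^1$, with $0<\Gamma'\le\Omega_0$ and
$\Gamma\le\Omega_0j$. Let $\mathcal O_j$ be the set of minimizers of
$E-\Gamma(J)$ among the $m$-fold symmetric states in
$H_0^1(B_R)\times L^2(B_R)$ with $Q=q$.

A minimizing sequence $Z_n$ is bounded, so we may assume
$Z_n\rightharpoonup Z$. Then $Q(Z)=q$. With $\Omega=\Gamma'(J(Z))$, concavity
gives
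\[
(E-\Gamma(J))(Z_n)\ge(E-\Gamma(J))(Z)+(E-\Omega J)(Z_n)-(E-\Omega J)(Z).
\]
Here $E-\Omega J$ is a coercive quadratic form plus a weakly continuous term. So
$Z$ is a minimizer and $Z_n\to Z$ strongly. The Lagrange multiplier rule, and
averaging over the finite symmetry group, give
$Y=i\omega U-\Omega\partial_\theta U$ and equation \eqref{rot} in $B_R$.

\emph{Step 2: stability.} A finite-energy solution in the disc solves the linear
wave equation with forcing $-f(\phi)\in L^\infty_tL^2_x$. The standard identities
for that equation show that it conserves $E$, $Q$ and $J$. Take solutions whose
data approach $\mathcal O_j$, evaluate them at arbitrary times, and multiply $Y$
by $q/Q\to1$. The result is a minimizing sequence, which approaches
$\mathcal O_j$ by Step 1. This proves (c).

\emph{Step 3: $J>0$.} By Lemma~\ref{modes}(iii) there are
$A,B\in C_c^\infty(0,r_g)$ with $\mathcal B_m(A,B)<0$ at $\Omega_0$. Take
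$U=g+t(A\cos m\theta+iB\sin m\theta)$, with the $Y$ that realizes
$F_{q,\Omega_0}(U)$. Then $J=O(t^2)$, and for small $t$
\[
E-\Gamma(J)=e(q)+\tfrac\pi2t^2\mathcal B_m(A,B)+O(t^3)<e(q).
\]
Since $E\ge e(q)$, every minimizer has $J>0$ and $E\le e(q)+\Omega_0j$. In
particular it is not radial.

\emph{Step 4: support.} Let $j_n\to0$, and take any minimizers, with profiles
$U_n$. It suffices to prove (a) and (b) along a subsequence. By Lemma~\ref{gs}
and symmetry, after a change of phase $U_n\to g\in\mathcal G_q$ in $H^1$. Then
$\omega_n\to\omega=q/\|g\|_2^2$, and we may assume
$\Omega_n\to\hat\Omega\le\Omega_0$. By (L), $U_n$ has compact support in $B_R$,
solves \eqref{rot} on $\R^2$, and converges to $g$ in $C^2$.

\emph{Step 5: shape.} Let $U_n^0$ be the angular mean of $U_n$, and let $\Pi$ be
the projection that removes angular means. Put $t_n=\|U_n-U_n^0\|_2>0$ and
$\psi_n=(U_n-U_n^0)/t_n$. Since $f(U_n^0)$ is radial,
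\begin{equation}\label{psi}
-\Delta\psi_n+(i\omega_n-\Omega_n\partial_\theta)^2\psi_n
+\Pi\frac{f(U_n)-f(U_n^0)}{t_n}=0 .
\end{equation}
We test with $\psi_n$ and use
$\langle f(w)-f(w'),w-w'\rangle\ge\alpha p(|w|+|w'|)^{p-1}|w-w'|^2$. This gives
\[
\int|\nabla\psi_n|^2+(|U_n|+|U_n^0|)^{p-1}|\psi_n|^2\le C .
\]
So a subsequence converges weakly in $H^1$ to some $\psi$ with $\|\psi\|_2=1$. By
Fatou's lemma, $\psi=0$ outside $B_{r_g}$ and $\int g^{p-1}|\psi|^2<\infty$.

On smaller discs $f$ is smooth on the values involved. There \eqref{psi} gives
$H^2$ bounds and hence uniform convergence. It also shows that $\psi$ solves the
equation linearized at $g$. Write
\[
\psi=\sum_{k=m,2m,\dots}(A_k\cos k\theta+iB_k\sin k\theta)
+(\tilde A_k\sin k\theta-i\tilde B_k\cos k\theta).
\]
The pairs $(A_k,B_k)$ and $(\tilde A_k,\tilde B_k)$ lie in $\mathcal D^2$ and in
the kernel of $\mathcal B_k$ at $\hat\Omega$.

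For $k\ge2m$ we have $\nu_k^2>2\nu_m^2$, so $\Omega_0\le(1-\ve)\nu_k$. By
Lemma~\ref{modes}(i), only $k=m$ can occur, and $\hat\Omega>(1-\ve)\nu_m$. This
completes (a). By Lemma~\ref{modes}(ii), the kernel of $\mathcal B_m$ is spanned
by one pair $(A,B)$, with $A(r_1)\ne0$. After normalizing this pair, we get near
$r=r_1$
\[
|U_n|=|U_n^0|+t_n\big(A(r)\cos m(\theta-\theta_0)+o(1)\big).
\]
Since $g'(r_1)<0$, the expansion in (b) follows with
$\tau=t_n|A(r_1)/g'(r_1)|$. The curve is convex because it tends to a circle in
$C^2$.
\end{proof}

\paragraph{Solutions with several maxima.}
Now let $d=2$ or $3$ and $\gamma\ge0$. Fix $m\ge2$, and let
$S=\{|\theta|<\pi/m\}$. For $g\in\mathcal G_q$, let $U_{g,a}$ be the $m$-fold
symmetric function equal to $g(|x-ae_1|)$ in $S$. For
$a\ge a_g:=r_g/\sin(\pi/m)$ it consists of $m$ non-overlapping Q-balls at the
vertices of a regular polygon. At $a=a_g$ neighbouring balls touch.

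\begin{theorem}\label{multi}
Let $d\in\{2,3\}$, $m\ge2$ and $q>0$. For every sufficiently small $\Omega\ne0$,
equation \eqref{eq} has an $m$-fold symmetric $C^2$ rotating solution with
angular velocity $\Omega$ and charge $mq$, whose support is compact and
connected. As $\Omega\to0$, the $C^2$ distance from its profile $U$ to
$\{U_{g,a_g}:g\in\mathcal G_q\}$ tends to zero. In particular, for any fixed
small $h>0$ and all small $\Omega$, $|U|$ has exactly $m$ local maxima above $h$.
\end{theorem}

\begin{proof}
Balls that overlap slightly have lower energy than separated ones. We add an
auxiliary potential that also lowers the energy far out, and find a mountain
pass between these two regions. A balance of forces then shows that the solution
does not meet the auxiliary potential.

\emph{Step 1: the functional.} Put $\bar r=\sup r_g$ and
\[
a_*=\frac{\bar r+4}{\sin(\pi/m)},\quad R_1=a_*+\bar r+4,\quad R=R_1+2,\quad
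V=(|x|-R_1)_+^2 .
\]
Note that $\partial_1V\ge0$ in $S$, strictly where $V>0$. Let $X$ consist of the
$m$-fold symmetric $U\in H_0^1(B_R)$ that turn into $\overline U$ under
$x_2\mapsto-x_2$, and are even in $x_3$ if $d=3$. For $|\Omega|R\le1/2$ let
\[
\Phi_\Omega(U)=F_{mq,\Omega}(U)-\tfrac12\int V|U|^2,\qquad U\in X\setminus\{0\}.
\]
This functional is $C^1$. By symmetry its critical points solve \eqref{rot} in
$B_R$ with the extra term $-VU$.

On bounded sets away from $0$, $\Phi_\Omega\to\Phi_0$ in $C^1$ as $\Omega\to0$.
On such sets $\Phi_\Omega'$ is the isomorphism
$-\Delta+\Omega^2\partial_\theta^2$ plus a compact map, so the Palais--Smale
condition holds. The set
\[
\Sigma=\{U_{g,a}:\ g\in\mathcal G_q,\ a_g\le a\le R_1-r_g\}
\]
is compact, by Lemma~\ref{gs} and the lower semicontinuity of $r_g$. On it
$\Phi_0=c:=m\,e(q)$. Let $\mathcal N_s$ be its closed $s$-neighbourhood in $X$.

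\emph{Step 2: critical points of $\Phi_0$ at level $c$ near $\Sigma$ lie in
$\Sigma$.} Let such points $U_n$ converge to $U_{g,a}\in\Sigma$. By (L) they
converge in $C^2$. Write $G=g(|x-ae_1|)$ and $\omega=q/\|g\|_2^2$.

We first show that $U_n$ is real for large $n$. The function
$\operatorname{Im}U_n$ is odd in $x_2$ and vanishes on $\partial S$. If it is
nonzero along a subsequence, normalize it in $L^2(S)$ and test its equation on
$S$ with itself. By compactness and Fatou's lemma we obtain a limit
$b\in H^1$, $b\neq0$. It is odd in $x_2$, vanishes where $G=0$, and satisfies
\[
\int|\nabla b|^2+(f(G)/G-\omega^2)b^2\le0 .
\]
On the other hand, for $t>0$ the equation for $G$ gives
\[
\int\Big|\nabla b-\frac{b\nabla G}{G+t}\Big|^2
=\int|\nabla b|^2+\frac{f(G)-\omega^2G}{G+t}\,b^2 .
\]
Letting $t\to0$ shows that $b$ is a multiple of $G$. This contradicts oddness.

So $U_n$ is real, and hence even across $\partial S$. Multiply its equation by
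$\partial_1U_n$ and integrate over $S$:
\[
\sin\frac\pi m\int_{\partial S}\Big(\tfrac12|\nabla U_n|^2+W(U_n)
-\tfrac12(\omega_n^2+V)U_n^2\Big)=\tfrac12\int_S\partial_1V\,U_n^2 .
\]
On $\partial S$ we have $U_n\to0$ uniformly. Since $p<1$, the left integrand is
therefore positive wherever $U_n\ne0$. By (L), the right side vanishes if
$a\le a_*$, and the left side vanishes if $a>a_*$. So both vanish. Thus $U_n=0$
on $\partial S$ and $VU_n=0$. Then $I_q(U_n1_S)=c/m=e(q)$, and Lemma~\ref{gs}
with the symmetries gives $U_n\in\Sigma$.

\emph{Step 3: a barrier.} Let $K$ be the union of the $m$ closed balls of radius
$\bar r+1$ centred at $a_*e_1$ and its rotated images. Let
\[
M=\{U\in X\setminus\{0\}:\|U\|_{L^2(B_R\setminus K)}\le\eta\}.
\]
We claim that $\Phi_0\ge c$ on $M$ for a small $\eta\le1$.

If not, $\Phi_0$ has a minimizer $U$ on $M$ with value below $c$. It exists
because $V=0$ on $K$, so the negative term is bounded on $M$. The same bound
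controls $\omega=mq/\|U\|_2^2$ independently of $\eta$. For the cutoffs $\zeta$
of Lemma~\ref{loc} and small $t>0$, $(1-t\zeta^2)U\in M$. Hence
$\Phi_0'(U)(\zeta^2U)\le0$, which gives \eqref{cac}. For small $\eta$,
Lemma~\ref{loc} shows that $U=0$ at distance more than $1$ from $K$. Then
$\Phi_0(U)=mI_q(U1_S)\ge c$, a contradiction.

Let $\mu(U)=\int_Sx_1|U|^2/\int_S|U|^2$, which equals $a$ at $U_{g,a}\in\Sigma$.
From now on take $\delta>0$ so small that Step 2 applies in
$\mathcal N_{3\delta}$, and that every $U\in\mathcal N_{3\delta}$ with
$\mu(U)=a_*$ lies in $M$.

\emph{Step 4: a path.} Fix $g$ and consider $a\mapsto U_{g,a}$ for
$a_g-\tau\le a\le R_1-r_g+\tau$. For small $\tau>0$ this path lies in
$\mathcal N_\delta$, and it runs from $\mu<a_*$ to $\mu>a_*$. For $a>R_1-r_g$ the
potential $V$ gives $\Phi_0<c$.

For $a<a_g$ the sector cuts off a set $D$ of small positive measure from the ball.
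With $G$ and $\omega$ as in Step 2, the charge term of $\Phi_0/m$ grows by at most
$\omega^2\int_DG^2$. Hence
\[
\Phi_0(U_{g,a})/m-e(q)\le-\int_D\big(W(G)-\omega^2G^2\big)<0,
\]
because $G$ is small on $D$. So $\Phi_0\le c$ along the path, strictly at both
ends.

\emph{Step 5: the mountain pass.} By Step 2 and the Palais--Smale condition there
are $\kappa,\ve>0$ such that
\[
\|\Phi_0'\|\ge2\kappa\quad\text{where}\quad
\delta\le\dist(\cdot,\Sigma)\le3\delta,\quad|\Phi_0-c|\le3\ve .
\]
Decrease $\ve$ so that $6\ve<\kappa\delta$ and $\Phi_0<c-3\ve$ at the ends of the
path. For small $\Omega$ we have $|\Phi_\Omega-\Phi_0|<\ve$ and
$\|\Phi_\Omega'-\Phi_0'\|<\kappa$ on $\mathcal N_{3\delta}$.

Suppose $\Phi_\Omega$ has no critical point in
$\mathcal N_{3\delta}\cap\{|\Phi_\Omega-c|\le2\ve\}$. Then $\|\Phi_\Omega'\|$ is
bounded below on this set. Take a locally Lipschitz pseudo-gradient field $\Xi$
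with $\|\Xi\|\le1$ and $\Phi_\Omega'\Xi\ge\frac12\|\Phi_\Omega'\|$. Deform the
path by $\dot U=-\chi(\Phi_\Omega(U))\,\Xi(U)$, where the cutoff $\chi$ is $0$
below $c-2\ve$ and $1$ above $c-\ve$. The ends stay fixed.

No trajectory leaves $\mathcal N_{2\delta}$. Indeed, crossing from distance
$\delta$ to $2\delta$ would lower $\Phi_\Omega$ by at least $\kappa\delta/2>3\ve$,
while moving points have $c-2\ve\le\Phi_\Omega\le c+\ve$. After a finite time the
whole path therefore has $\Phi_\Omega\le c-\ve$, and so $\Phi_0<c$. But it still
crosses $\{\mu=a_*\}$, contrary to Step 3.

Thus $\Phi_\Omega$ has a critical point in $\mathcal N_{3\delta}$ for all small
$\Omega$. Since $\delta$ can be arbitrarily small, we can choose critical points
$U_\Omega$ with $\dist(U_\Omega,\Sigma)\to0$ as $\Omega\to0$.

\emph{Step 6: removing $V$.} Let $\phi$ be a compactly supported $C^2$ rotating
solution of $\phi_{tt}-\Delta\phi+f(\phi)=V\phi$, with energy density
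$\mathcal E=\frac12|\phi_t|^2+\frac12|\nabla\phi|^2+W(\phi)-\frac12V|\phi|^2$.
The local energy and momentum balances give
\[
\frac{d^2}{dt^2}\int x\,\mathcal E=-\frac d{dt}\int\langle\phi_t,\nabla\phi\rangle
=\frac12\int\nabla V|\phi|^2 .
\]
The vector $\int x\,\mathcal E$ rotates with angular velocity $\Omega$. So at
$t=0$
\begin{equation}\label{force}
\Omega^2\int x_1\mathcal E+\tfrac12\int\partial_1V|U|^2=0 .
\end{equation}
Let $0\ne\Omega_n\to0$. Along a subsequence,
$U_n=U_{\Omega_n}\to U_{g,a}\in\Sigma$ in $C^2$, by (L). If $a>a_g$, then $U_n$
vanishes near $\partial S$, and $U_n1_S$ is itself a solution. For it,
$\int x_1\mathcal E\to a\,e(q)>0$ and $\partial_1V\ge0$, contrary to
\eqref{force}. Hence $a=a_g$.

By (L) again, $\supp U_n\subset B_{R_1}$, where $V=0$. So $U_n$ solves
\eqref{rot} on $\R^d$. The count of maxima follows from the $C^2$ convergence,
since $g'<0$ on $(0,r_g)$ and $g''(0)<0$.

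\emph{Step 7: the support is connected.} The restriction of $U_n$ to a relatively
open and closed subset of its support is again a solution. By Lemma~\ref{loc},
with $K$ a distant point, its $L^2$ norm exceeds a fixed $\eta$ unless it is
zero. Take $m$ closed balls concentric with those of $U_{g,a_g}$ and slightly
smaller. For large $n$, $U_n\neq0$ on them, and its $L^2$ norm outside them is
below $\eta$.

So every nonempty open and closed subset of the support contains one of these
balls. There are thus at most $m$ components, each open and closed and containing
a ball. The component containing the ball in $S$ cannot lie inside $S$. Otherwise
\eqref{force} would fail for it, since now $V=0$ and $x_1\mathcal E\ge0$ there.
So it meets $\partial S$. By reflection it contains a neighbouring ball, and by
rotation it contains all $m$.
\end{proof}

\heading{Results and discussion}

The two-field equations of \cite{SSE} have structured solutions whose lifetime is
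infinite and whose energy loss is exactly zero. The reason is that the fractional
power makes the field vanish before it reaches the light cylinder, so no angular
harmonic can escape. Lorentz boosts give the corresponding moving solutions.

Theorem~\ref{oval} makes precise the surface tension suggested in \cite{SSE}. The
frequency $m\nu_m$ in \eqref{ray} is Rayleigh's frequency \cite{Ray} for a plane
drop of radius $\rho$, density $\omega_*^2s_*^2$ and tension $\sigma$. Linear
surface waves on large Q-balls go back to Coleman \cite{Col}, and nonlinear
rotating waves on ideal plane drops are constructed in \cite{MW,LS}. Here they are
obtained as exact solutions of a relativistic field equation.

The localization of the ovals also survives perturbations without any symmetry or
boundary. Their energy exceeds $e(q)$ by at most $\Omega_0j$. By Lemma~\ref{gs}, a
state with $Q$ near $q$ and $E$ near $e(q)$ is close in the energy norm to a
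translated Q-ball. For small $j$, a solution that starts near an oval, conserves
$Q$ and does not gain energy therefore stays near such a Q-ball forever. This is
the argument of \cite{CL}.

Theorem~\ref{multi} gives an exact counterpart of the two-quark picture of
\cite{SSE} for $m=2$, and a baryon-like state for $m=3$, in 3D as well as 2D. The
amplitude on the necks between the maxima tends to zero with $\Omega$. Yet by
\eqref{force} the necks cannot vanish, because they supply the centripetal force.

Several questions remain open. The ovals above have large charge and small
eccentricity, and they rotate rigidly, so we do not identify them with the
particular runs of \cite{SSE}. Stability of their shape is proved only in the
sense of Theorem~\ref{oval}(c). The states of Theorem~\ref{multi} come from a
mountain pass, and we do not claim that they are stable. The three-field
equations of \cite{SSE} lack the internal rotation symmetry used here and are not
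treated.

\end{document}
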